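\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\Mult}{Mult}

\title[The multiplier algebra functional calculus]
{A short proof of the multiplier algebra functional calculus}
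\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bickel, Hartz and McCarthy on weak-$*$
continuous functional calculi for completely non-unitary commuting tuples over
multiplier algebras on the unit ball. The proof rests on one Cauchy estimate.
It uses neither dilations nor the theorems of Henkin, Cole--Range and
Glicksberg--K\"onig--Seever, and it needs the polynomial calculus only to be
contractive.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Sz.-Nagy and Foias showed that if $T$ is a completely non-unitary contraction,
then $f(T)$ can be defined for every $f \in H^\infty(\bD)$ in such a way that
$f \mapsto f(T)$ is a weak-$*$ continuous homomorphism \cite{NF}. For commuting
tuples and the unit ball $\bB_d \subset \bC^d$, the corresponding result was
proved by Eschmeier \cite{Eschmeier} for $H^\infty(\bB_d)$ and by Clou\^atre
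and Davidson \cite{CDac} for the multipliers of the Drury--Arveson space.
Bickel, Hartz and McCarthy \cite{BHM} then treated the multiplier algebras of
all regular unitarily invariant spaces. The purpose of this paper is to give a
simpler proof of their theorem.

We know of two earlier routes to it. The proof in \cite{BHM} dilates the tuple
by Arveson's theorem and identifies the dilation through the representation
theory of the Toeplitz algebra. It then analyzes a spectral measure by means of
the Glicksberg--K\"onig--Seever decomposition, Henkin's theorem and the
Cole--Range theorem (see \cite[Chapter 9]{Rudin} for all three). The proof in
\cite{CDac} starts instead from a description, obtained in \cite{CDdual}, of the
first and second duals of the algebra generated by the polynomial multipliers.
Davidson and Hartz \cite{DH} extended this description to all regular unitarily
invariant spaces, using dilations and the theory of Henkin and totally singular
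measures.

We also work in the second dual, but we obtain the one structural fact that is
needed directly from Cauchy's estimate in one variable. Otherwise, only textbook
facts about dual spaces and von Neumann algebras are used.

\subsection{Main Result}
Throughout, $d < \infty$ and $\cH$ is a \emph{regular unitarily invariant
space} on $\bB_d$. This means that $\cH$ is the Hilbert function space on
$\bB_d$ with reproducing kernel
\[
  K(z,w) = \sum_{n=0}^\infty a_n \langle z,w \rangle^n,
  \qquad \text{where } a_0 = 1, \quad a_n > 0, \quad
  \lim_{n \to \infty} \frac{a_n}{a_{n+1}} = 1.
\]
The Hardy, Bergman, Dirichlet and Drury--Arveson spaces are all of this kind.
We write $\Mult(\cH)$ for the multiplier algebra and $A(\cH)$ for the norm
closure of the polynomials in it.

A commuting tuple of normal operators $U = (U_1,\ldots,U_d)$ with
$\sum_j U_j U_j^* = I$ is a \emph{spherical unitary}. A commuting tuple is
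\emph{completely non-unitary} if $\{0\}$ is the only reducing subspace on which
it is a spherical unitary. We prove the following.

\begin{thm}
\label{thm:main}
Let $\cH$ be a regular unitarily invariant space on $\bB_d$, and let
$T = (T_1,\ldots,T_d)$ be a completely non-unitary commuting tuple on a Hilbert
space $\cK$ such that
\begin{equation}
\label{eqn:vN}
  \|p(T)\| \le \|p\|_{\Mult(\cH)} \qquad \text{for all } p \in \bC[z_1,\ldots,z_d].
\end{equation}
Then $p \mapsto p(T)$ extends to a weak-$*$ continuous contractive algebra
homomorphism $\Mult(\cH) \to \cB(\cK)$.
\end{thm}

A tuple with such an extension is called \emph{$\Mult(\cH)$-absolutely
continuous}. In \cite[Theorem 1.1]{BHM}, it is assumed that $T$ admits an
$A(\cH)$-functional calculus, meaning that $p \mapsto p(T)$ extends to a
\emph{completely} contractive homomorphism on $A(\cH)$. That assumption implies
\eqref{eqn:vN}, so Theorem \ref{thm:main} contains the result of \cite{BHM}.

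\subsection{Outline of Paper}
Section \ref{sec:prelim} collects standard facts about $\cH$ and about second
duals. In Section \ref{sec:montel}, we show that if a bounded net of polynomials
$p_\lambda$ tends to zero inside the ball, then $\ol{z_j} p_\lambda$ is
asymptotically analytic on the sphere. The formula and the estimate used for
this are those of Leibenson's solution of Gleason's problem; see
\cite{Henkin71}, \cite[Section 6.6]{Rudin} and \cite{LW}.

Section \ref{sec:ac} contains the proof of Theorem \ref{thm:main}. The main step
is Proposition \ref{prop:ideal}, which says that the kernel of the natural map
$A(\cH)^{**} \to \Mult(\cH)$ is an ideal in a von Neumann algebra generated by a
spherical unitary. This statement is essentially known from
\cite{CDac,CDdual,DH}; see also \cite[Section 6]{CMT}. Our contribution is its
direct proof. The strategy of showing that a module over the analytic
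polynomials is an ideal of a von Neumann algebra is taken from
\cite[Lemma 4.2]{BHM}, and the passage from the second dual to a spherical
unitary summand of $T$ follows \cite{CDac}.

In Section \ref{sec:henkin}, which is not needed for the main result, we note
that Henkin's theorem and its extension in \cite{BHM} follow from the proof.

\section{Preliminaries}
\label{sec:prelim}

Unless stated otherwise, a polynomial is an element of $\bC[z_1,\ldots,z_d]$.
We write $\partial_j = \partial/\partial z_j$, and $\|f\|_\infty$ denotes the
supremum of $|f|$ over $\partial \bB_d$. For a polynomial, this is also the
supremum over $\bB_d$.

\subsection{Unitarily invariant spaces}
Let $S_j$ denote multiplication by $z_j$ on $\cH$. Regularity of $\cH$ enters
only through the next lemma, which is well known \cite[Section 4]{GHX}.

\begin{lem}
\label{lem:compact}
The operators $S_j$ are bounded, and the operators $I - \sum_j S_j S_j^*$ and
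$S_i^* S_j - S_j S_i^*$ are compact.
\end{lem}

\begin{proof}
Put $c_n = a_{n-1}/(n a_n)$ for $n \ge 1$, so that $n c_n \to 1$. Expanding $K$
shows that the monomials form an orthogonal basis of $\cH$ with
$\|z^\alpha\|^2 = \alpha!/(|\alpha|!\, a_{|\alpha|})$. Thus
$\|z_j z^\alpha\|^2 = (\alpha_j+1) c_{|\alpha|+1} \|z^\alpha\|^2$. It follows
that $S_j$ is bounded and that $S_j^* = c_n \partial_j$ on the space $\cH_n$ of
homogeneous polynomials of degree $n \ge 1$. On $\cH_n$ we therefore have
\[
  I - \sum_j S_j S_j^* = (1 - n c_n) I, \qquad
  S_i^* S_j - S_j S_i^*
  = \delta_{ij} c_{n+1} I + \Big( \frac{c_{n+1}}{c_n} - 1 \Big) S_j S_i^*.
\]
So both operators are direct sums of finite dimensional blocks whose norms tend
to zero.
\end{proof}

\subsection{Polynomial approximation of multipliers}
We identify a multiplier $\varphi$ with its multiplication operator $M_\varphi$.
An operator on $\cH$ is of this form exactly when every $K(\cdot,w)$ is an
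eigenvector of its adjoint. Hence $\Mult(\cH)$ is weak-$*$ closed in $\cB(\cH)$,
and it is a dual space whose weak-$*$ topology is the one inherited from
$\cB(\cH)$. We recall the usual argument with Fej\'er means.

\begin{lem}
\label{lem:fejer}
The polynomials of multiplier norm at most $1$ are weak-$*$ dense in the closed
unit ball of $\Mult(\cH)$.
\end{lem}

\begin{proof}
The rotations $(V_t f)(z) = f(e^{it}z)$ form a strongly continuous group of
unitaries on $\cH$. Let $\|M_\varphi\| \le 1$ and let $F_n$ be the Fej\'er
kernel. The operators
\[
  \frac{1}{2\pi} \int_{-\pi}^{\pi} F_n(t) \, V_t M_\varphi V_t^* \, dt
\]
are contractions that converge to $M_\varphi$ strongly, hence weak-$*$. The
$n$-th one is multiplication by
$\frac{1}{2\pi}\int_{-\pi}^{\pi} F_n(t) \varphi(e^{it}z)\,dt$, which is a
polynomial because $\varphi$ is holomorphic.
\end{proof}

\subsection{Second duals}
\label{ss:bidual}
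The second dual $\cW = \cB(\cH)^{**}$ is a von Neumann algebra which contains
$\cB(\cH)$ as a weak-$*$ dense unital $C^*$-subalgebra. In particular,
multiplication in $\cW$ is separately weak-$*$ continuous. We use two further
general facts; see \cite[Chapter 1]{Sakai} and \cite[Section 2.5]{BL}.

\begin{enumerate}[label=\normalfont{(F\arabic*)}]
\item The weak-$*$ closure in $\cW$ of a subalgebra $\cX \subset \cB(\cH)$ is an
  algebra that is canonically identified with $\cX^{**}$. The unit ball of $\cX$
  is weak-$*$ dense in that of $\cX^{**}$ (Goldstine's theorem), and every
  contractive homomorphism $\cX \to \cB(\cK)$ extends to a weak-$*$ continuous
  contractive homomorphism $\cX^{**} \to \cB(\cK)$. (The linear extension exists
  because $\cB(\cK)$ is a dual space, and it is multiplicative by separate
  continuity.)
\item A von Neumann algebra $\cN$ is the norm closed span of its projections,
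  and each weak-$*$ closed two-sided ideal of $\cN$ equals $q \cN$ for a central
  projection $q$.
\end{enumerate}

By (F1), the identity map of $\cB(\cH)$ extends to a weak-$*$ continuous
contractive homomorphism $\rho \colon \cW \to \cB(\cH)$. By (F2),
$\ker \rho = e \cW$ for a central projection $e \in \cW$.

The projection $e$ annihilates the compact operators. Indeed, let $P$ be the rank
one projection onto the span of a unit vector $h \in \cH$. The identity
$P x P = \langle \rho(x) h,h \rangle P$ holds for $x \in \cB(\cH)$, and hence by
continuity for $x \in \cW$. Thus $eP = PeP = 0$, and such projections $P$ span a
norm dense subspace of the compact operators.

Now set $u_j = e S_j$. By Lemma \ref{lem:compact}, the elements
$u_1,\ldots,u_d,u_1^*,\ldots,u_d^*$ commute and $\sum_j u_j u_j^* = e$. If $f$ is
a polynomial in $z$ and $\ol{z}$, let $f(u)$ be the result of substituting $e$,
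$u_j$, $u_j^*$ for $1$, $z_j$, $\ol{z_j}$. Every character of the commutative
$C^*$-algebra generated by $u$ sends $u$ to a point of the sphere, so
\begin{equation}
\label{eqn:sup}
  \|f(u)\| \le \|f\|_\infty.
\end{equation}
For an analytic polynomial $p$, we have $p(u) = e M_p$.

\section{Montel nets}
\label{sec:montel}

A net of polynomials $(p_\lambda)$ is a \emph{Montel net} if
$\sup_\lambda \|p_\lambda\|_\infty < \infty$ and $p_\lambda \to 0$ pointwise on
$\bB_d$. Note that no bound on the multiplier norms is required. A Montel net is
equicontinuous on compact subsets of $\bB_d$, so it tends to zero uniformly on
such sets, and hence so do the gradients $\nabla p_\lambda$.

For a polynomial $p$, Leibenson's divisors are the polynomials
\[
  (L_j p)(z) = \int_0^1 (\partial_j p)(tz) \, dt, \qquad j = 1,\ldots,d.
\]
The following lemma is the only function theory that we need.

\begin{lem}
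\label{lem:leibenson}
If $(p_\lambda)$ is a Montel net, then so is $(L_j p_\lambda)$, and
\[
  \| L_j p_\lambda - \ol{z_j} p_\lambda \|_\infty \to 0.
\]
\end{lem}

\begin{proof}
Let $p$ be a polynomial and let $\zeta \in \partial \bB_d$. Let $v$ be the
orthogonal projection of the $j$-th standard basis vector onto $\zeta^\perp$, so
that $v_k = \delta_{jk} - \ol{\zeta_j} \zeta_k$ and $|v| \le 1$. For
$0 \le t < 1$, put $g_t(s) = p(t \zeta + s v)$. By the chain rule,
$g_t'(0) = (\partial_j p)(t \zeta) - \ol{\zeta_j} \frac{d}{dt} p(t \zeta)$, and
therefore
\begin{equation}
\label{eqn:identity}
  (L_j p)(\zeta) - \ol{\zeta_j} \big( p(\zeta) - p(0) \big)
  = \int_0^1 g_t'(0) \, dt.
\end{equation}
Since $|t \zeta + s v|^2 \le t^2 + |s|^2$, the function $g_t$ is bounded by
$\|p\|_\infty$ on the disc $|s| < \sqrt{1-t^2}$. Cauchy's estimate gives
\begin{equation}
\label{eqn:cauchy}
  |g_t'(0)| \le \frac{\|p\|_\infty}{\sqrt{1-t^2}}.
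\end{equation}
Hence $\|L_j p\|_\infty \le (2 + \pi/2) \|p\|_\infty$, so the net
$(L_j p_\lambda)$ is uniformly bounded. It tends to zero pointwise on $\bB_d$
because $\nabla p_\lambda \to 0$ uniformly on compact sets. Thus it is a Montel
net.

Next, fix $0 < r < 1$. We estimate the integrand in \eqref{eqn:identity} by
$|\nabla p(t\zeta)|$ for $t \le r$ and by \eqref{eqn:cauchy} for $t > r$, and
obtain
\[
  \|L_j p - \ol{z_j} p\|_\infty
  \le |p(0)| + \sup_{|z| \le r} |\nabla p(z)| + \|p\|_\infty \arccos r.
\]
For $p = p_\lambda$, the first two terms tend to zero along the net, and the
third tends to zero as $r \to 1$, uniformly in $\lambda$.
\end{proof}

\begin{rem}
Approximations of this kind, obtained from Cauchy integrals, underlie the usual
proof of Henkin's theorem \cite[Section 9.3]{Rudin}. They are also closely
related to the tightness of the ball algebra in the sense of Cole and Gamelin
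\cite{CG}.
\end{rem}

\section{\texorpdfstring{$\Mult(\cH)$}{Mult(H)}-absolute continuity}
\label{sec:ac}

We keep the notation of Subsection \ref{ss:bidual} and consider the following
weak-$*$ closed subalgebras of $\cW$:
\begin{align*}
  \cA &= \text{weak-$*$ closure of } \{ M_p : p \in \bC[z] \}, \\
  \cP &= \text{weak-$*$ closure of } \{ p(u) : p \in \bC[z] \}, \\
  \cN &= \text{weak-$*$ closure of } \{ f(u) : f \in \bC[z,\ol{z}] \}.
\end{align*}
Thus $\cA = A(\cH)^{**}$, and $\cN$ is a commutative von Neumann algebra with
unit $e$ that contains $\cP$. Let
\[
  \cJ = \cA \cap \ker \rho = \{ a \in \cA : ea = a \},
\]
which is a weak-$*$ closed ideal of $\cA$.

We want to show that $\cJ$ is stable under multiplication by $\cN$. Lemma
\ref{lem:leibenson} controls only supremum norms, so it will place the products
in $\cP$ and not yet in $\cJ$. Multiplying by one more factor from $\cJ$
corrects this.

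\begin{prop}
\label{prop:ideal}
The algebra $\cJ$ is a weak-$*$ closed ideal of $\cN$.
\end{prop}

\begin{proof}
Fix $a \in \cJ$. For every polynomial $p$, we have $p(u) a = M_p a \in \cJ$.
Taking weak-$*$ limits gives
\begin{equation}
\label{eqn:PJ}
  \cP a \subset \cJ.
\end{equation}

Let $\cE \subset \cP$ be the set of weak-$*$ limits of nets $(p_\lambda(u))$,
where $(p_\lambda)$ is a Montel net. We claim that $a \in \cE$. By (F1), there is
a net of polynomials $(p_\lambda)$, bounded in the multiplier norm and hence in
the supremum norm, with $M_{p_\lambda} \to a$ weak-$*$ in $\cW$. For
$w \in \bB_d$,
\[
  p_\lambda(w) = \langle \rho(M_{p_\lambda}) 1, K(\cdot,w) \rangle
  \to \langle \rho(a) 1, K(\cdot,w) \rangle = 0.
\]
So $(p_\lambda)$ is a Montel net, and $p_\lambda(u) = e M_{p_\lambda} \to ea = a$,
as claimed.

Replacing a Montel net $(p_\lambda)$ by $(z_j p_\lambda)$ shows that
$u_j \cE \subset \cE$. Replacing it by $(L_j p_\lambda)$ shows that
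$u_j^* \cE \subset \cE$, since
$\| (L_j p_\lambda)(u) - u_j^* p_\lambda(u) \| \to 0$ by \eqref{eqn:sup} and
Lemma \ref{lem:leibenson}. Hence $u^\alpha (u^*)^\beta a \in \cE \subset \cP$ for
all multi-indices $\alpha$ and $\beta$. Taking linear combinations and weak-$*$
limits gives
\begin{equation}
\label{eqn:NP}
  \cN a \subset \cP.
\end{equation}
In particular, $a = ea$ belongs to $\cN$.

Finally, let $x \in \cN$ and $\varepsilon > 0$, and put
$y = x a^* (a^* a + \varepsilon e)^{-1}$, with the inverse taken in $\cN$. Then
$ya \in \cP$ by \eqref{eqn:NP}, so $y a^2 \in \cJ$ by \eqref{eqn:PJ}. As $\cN$ is
commutative,
\[
  \| xa - y a^2 \| = \| \varepsilon x a (a^* a + \varepsilon e)^{-1} \|
  \le \|x\| \sup_{t \ge 0} \frac{\varepsilon t}{t^2 + \varepsilon}
  = \frac{\sqrt{\varepsilon}}{2} \|x\|.
\]
Letting $\varepsilon \to 0$, we conclude that $xa \in \cJ$.
\end{proof}

The main result now follows quickly.

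\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eqn:vN} and (F1), there is a weak-$*$ continuous contractive
homomorphism $\Psi \colon \cA \to \cB(\cK)$ with $\Psi(M_p) = p(T)$ for all
polynomials $p$. We first show that $\Psi$ vanishes on $\cJ$.

By Proposition \ref{prop:ideal} and (F2), $\cJ = q \cN$ for a projection
$q \in \cN$, so $\cJ$ is a commutative von Neumann algebra with unit $q$. The map
$\Psi$ sends each projection of $\cJ$ to an idempotent of norm at most $1$, that
is, to an orthogonal projection. By (F2), $\Psi|_{\cJ}$ is therefore a
$*$-homomorphism. Let $Q = \Psi(q)$. Since $q S_j = q u_j = S_j q$, we have
\[
  Q T_j = \Psi(q u_j) = T_j Q.
\]
Thus the range of the orthogonal projection $Q$ reduces $T$, each $Q T_j$ is
normal, and
\[
  \sum_j (Q T_j)(Q T_j)^* = \Psi \Big( q \sum_j u_j u_j^* \Big) = Q.
\]
In other words, $T$ is a spherical unitary on the range of $Q$. As $T$ is
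completely non-unitary, $Q = 0$. Hence $\Psi(a) = \Psi(qa) = Q \Psi(a) = 0$ for
all $a \in \cJ$.

It remains to pass to the quotient. Let $\cA_1$ be the closed unit ball of $\cA$,
which is weak-$*$ compact. By (F1) and continuity of $\rho$, the set
$\rho(\cA_1)$ is the weak-$*$ closure in $\cB(\cH)$ of the polynomials of
multiplier norm at most $1$. By Lemma \ref{lem:fejer}, this is the closed unit
ball of $\Mult(\cH)$. Since $\Psi$ vanishes on $\cJ = \cA \cap \ker \rho$, the
formula
\[
  \Phi(\rho(a)) = \Psi(a), \qquad a \in \cA,
\]
defines a contractive homomorphism $\Phi \colon \Mult(\cH) \to \cB(\cK)$ with
$\Phi(p) = p(T)$. If $\omega$ is a weak-$*$ continuous functional on $\cB(\cK)$,
then $\ker (\omega \circ \Phi)$ meets the closed unit ball of $\Mult(\cH)$ in the
weak-$*$ compact set $\rho(\cA_1 \cap \ker(\omega \circ \Psi))$. By the
Krein--\v{S}mulian theorem, $\ker(\omega \circ \Phi)$ is weak-$*$ closed, so
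$\omega \circ \Phi$ is weak-$*$ continuous. Hence $\Phi$ is weak-$*$ continuous.
\end{proof}

\begin{rem}
\label{rem:Q}
The map $\Psi$ and the projection $Q$ exist for every commuting tuple that
satisfies \eqref{eqn:vN}. Complete non-unitarity served only to show that
$Q = 0$, and the extension $\Phi$ exists whenever $Q = 0$.
\end{rem}

\section{Henkin measures}
\label{sec:henkin}

Following \cite{BHM}, call a complex Borel measure $\mu$ on $\partial \bB_d$
\emph{$\Mult(\cH)$-Henkin} if there is a weak-$*$ continuous functional $\omega$
on $\Mult(\cH)$ with $\omega(p) = \int p \, d\mu$ for all polynomials $p$. For
the Hardy space, the next statement is Henkin's theorem \cite{Henkin68}. The
general case is \cite[Lemma 3.3]{BHM}, where Henkin's theorem is one of the
ingredients.

\begin{cor}
If $\mu$ is $\Mult(\cH)$-Henkin and $\nu \ll |\mu|$, then $\nu$ is
$\Mult(\cH)$-Henkin.
\end{cor}

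\begin{proof}
Let $T$ be the tuple of multiplications by the coordinates on $L^2(|\mu|)$. It
satisfies \eqref{eqn:vN}, and the associated map $\Psi$ takes values in
$L^\infty(|\mu|)$. By weak-$*$ continuity,
$\int \Psi(a) \, d\mu = \omega(\rho(a))$ for all $a \in \cA$. Choosing
$a = q f(u) \in \cJ$, we find that $\int Q f \, d\mu = 0$ for every polynomial
$f$ in $z$ and $\ol{z}$. Thus $Q = 0$ in $L^\infty(|\mu|)$. By Remark
\ref{rem:Q}, we obtain a weak-$*$ continuous map
$\Phi \colon \Mult(\cH) \to L^\infty(|\mu|)$ with $\Phi(p) = p$, and
$\varphi \mapsto \int \Phi(\varphi) \, d\nu$ is the required functional.
\end{proof}

\end{document}
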